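\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Rp{{\mathbb R^+}}
\def\Zp{{\mathbb Z^+}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\mysection[1]{\refstepcounter{section}
  \section*{\centering\normalsize\bf\thesection.~#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{\centering\large\bf
Stationary tails of Markov chains with asymptotically\\
zero drift via the equilibrium identity}

\begin{abstract}
We give a short proof of the theorem of Denisov, Korshunov and Wachtel
on the regularly varying tail of the invariant distribution of a Markov
chain on $\Rp$ with drift of order $-1/x$. The tail is read off from the
fact that a bounded function of a stationary chain has zero mean increment.
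The only tools are Taylor's formula and dominated convergence;
no change of measure, limit theorem or renewal theorem is involved.

{\it Keywords}: Markov chain, invariant distribution, Lamperti problem,
equilibrium identity, test function, regular variation

{\it AMS subject classification}: Primary 60J05; Secondary 60F10
\end{abstract}

\mysection{Introduction, main result and discussion}
\label{sec:intro}

Consider a time homogeneous Markov chain $\{X_n,n\ge0\}$ with state space
$\Rp$ or $\Zp$. We write $\xi(x)$ for its jump from the state $x$, so that
$x+\xi(x)$ has the law of $X_1$ given $X_0=x$, and put $m_k(x):=\E\xi^k(x)$.
The drift of a function $f$ is
$$
Lf(x):=\E f(x+\xi(x))-f(x).
$$
We work in the critical regime that goes back to Lamperti \cite{Lamp60,Lamp63}:
\begin{equation}\label{moments}
m_1(x)\sim-\frac{\mu}{x},\quad m_2(x)\to b\quad\mbox{as }x\to\infty,
\qquad 2\mu>b>0,
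\end{equation}
and set $\rho:=2\mu/b+1>2$. Throughout, $\pi$ is an invariant probability
measure of the chain such that $\pi(x,\infty)>0$ for all $x$.
The question is how fast $\pi(x,\infty)$ decays.

The answer is suggested by a diffusion with drift $m_1$ and diffusion
coefficient $m_2$. If $2m_1/m_2=-r$ and
$$
R(x):=\int_0^x r(y)dy,\qquad U(x):=\int_0^x e^{R(y)}dy,
$$
then $U$ is the scale function of this diffusion, and its stationary density
is proportional to $e^{-R}/m_2$. One therefore expects a tail of order $xe^{-R(x)}$.

For countable chains with bounded jumps, Menshikov and Popov \cite{MP95} found
the stationary probabilities up to a factor $x^{o(1)}$; related bounds are due
to Aspandiiarov and Iasnogorodski \cite{AI99}. Korshunov \cite{Kor11} identified
$\rho-2$ as the critical order for the moments of $\pi$. Exact asymptotics were
obtained by Denisov, Korshunov and Wachtel \cite[Theorem 1]{DKW}.
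We prove their theorem in the following form.

\begin{theorem}\label{thm:tail}
Assume \eqref{moments}. Let $r$ be a differentiable function on $\Rp$ with
$r'(x)=O(1/x^2)$ as $x\to\infty$, and let, for some $\delta>0$ and $A>0$,
\begin{gather}
\frac{2m_1(x)}{m_2(x)}=-r(x)+O(1/x^{1+\delta})\quad\mbox{as }x\to\infty,
\label{cond.r}\\
\sup_x\E|\xi(x)|^{2+\delta}<\infty,
\label{cond.mom}\\
\sup_x\,(1+x)^{2-\rho}\,\E\{\xi^{\rho+\delta}(x);\xi(x)>Ax\}<\infty.
\label{cond.big}
\end{gather}
Then $\ell(x):=x^{2\mu/b}e^{-R(x)}$ is slowly varying and
$$
\pi(x,\infty)\sim cxe^{-R(x)}=cx^{-2\mu/b+1}\ell(x)\quad\mbox{as }x\to\infty,
$$
where
$$
c=\frac{2}{2\mu-b}\int LU\,d\pi\in(0,\infty).
$$
\end{theorem}

The hypotheses in \cite{DKW} are stronger. There the chain is positive Harris
recurrent, $r'(x)\sim-2\mu/(bx^2)$, the error in \eqref{cond.r} is
$O(1/x^{2+\delta})$, the moments of order $3+\delta$ are bounded,
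$m_3(x)$ converges, and
\begin{equation}\label{cond.old}
\E\{\xi^{\rho+2+\delta}(x);\xi(x)>Ax\}=O(x^{\rho-1}).
\end{equation}
To pass from \eqref{cond.old} to \eqref{cond.big}, divide by $(Ax)^2$ when
$x\ge1$ and use $\xi^{\rho+\delta}\le1+\xi^{\rho+2+\delta}$ when $x<1$.
Here the left side of \eqref{cond.old} is understood to be locally bounded.
Some restriction at small states is unavoidable, since
$\pi(x,\infty)\ge\pi\{0\}\P\{\xi(0)>x\}$; the necessary and sufficient one is
given in the remark at the end of the paper. As third moments play no role,
Theorem~\ref{thm:tail} also contains the result for left skip-free chains,
\cite[Theorem 2]{DKW}.

The proof in \cite{DKW} constructs a harmonic function for the killed chain,
finds two terms of its expansion and performs Doob's transform. For the
transformed chain it establishes transience, bounds on passage times,
convergence to a $\Gamma$-distribution and a renewal theorem, and then it
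inverts the transform. The monograph \cite{book} of the same authors replaces
the harmonic function by an explicit, almost harmonic one. The change of measure
and the renewal theory remain, and the loss of mass of the new kernel has to be
controlled as well. The monograph also relaxes the moment assumptions and covers
null recurrent chains, which are not treated here. Thus our contribution is the
proof rather than the weaker hypotheses.

All that we use about the invariance of $\pi$ is the equilibrium identity
\begin{equation}\label{equil}
\int Lf\,d\pi=0\quad\mbox{for every bounded measurable }f.
\end{equation}
Let us make $U$ bounded by flattening it smoothly around a high level $t$.
The drift of the new function is close to $LU$ below this level, and the bend
produces a negative drift of order $e^{R(t)}/t$ at the states of order $t$.
By \eqref{equil} the two contributions cancel. Hence the mass of those states,
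multiplied by $e^{R(t)}/t$, tends to a multiple of $\int LU\,d\pi$.
To see that the limit is not zero, we run this argument with a perturbation
$V$ of $U$ whose drift is ultimately positive.

Several ingredients come from earlier work. The equilibrium identity is the
tool of \cite{Kor11}, and the moment bound in Lemma~\ref{l:kappa} is of the kind
proved there; we derive it by a standard truncation, cf.\ Glynn and Zeevi
\cite{GZ08}. The idea of giving the drift of $U$ a sign by a correction of
lower order is taken from \cite{DKW,book}. The closest relatives of our
flattened functions appear in \cite{DKW20}, where test functions modelled on
the Green function of a diffusion give renewal theorems for transient chains.
Comparison of a chain with a diffusion under the stationary law is familiar
from Stein's method, see \cite{Gur14,BD17}, and the formula for $c$ resembles
the one in Goldie's implicit renewal theorem \cite{Gol91}.
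No result of these papers is used below.

Section~\ref{sec:drift} contains the one Taylor estimate that we need.
The function $V$ is introduced in Section~\ref{sec:V}, and the flattening is
carried out in Section~\ref{sec:proof}.

\mysection{Drift of smooth test functions}
\label{sec:drift}

From now on the conditions of Theorem~\ref{thm:tail} are in force, and $C$
denotes finite constants which may change from line to line.
We may assume that $\delta\le1$. We may also assume that $r'$ is bounded,
by replacing $r$ on a long interval $[0,x_0]$ with its tangent at $x_0$.
Indeed, this adds a constant $d$ to $R$ on $[x_0,\infty)$ and turns $U$ into
$e^dU$ plus a bounded function, so by \eqref{equil} it does not change
$ce^{-R(x)}$ for $x\ge x_0$.

By \eqref{moments}, \eqref{cond.r} and the bound on $r'$, we have
$xr(x)\to\rho-1$. Integration gives
\begin{equation}\label{rv}
e^{R(t)}=t^{\rho-1+o(1)},\qquad e^{R(vt)-R(t)}\to v^{\rho-1}
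\quad\mbox{as }t\to\infty,
\end{equation}
uniformly for $v$ in compact subsets of $(0,\infty)$. In particular, $\ell$ is
slowly varying. Since $m_1$ and $m_2$ are bounded, for all $x$,
\begin{equation}\label{global}
|r(x)|\le\frac{C}{1+x},\quad |r'(x)|\le\frac{C}{(1+x)^2},\quad
\Bigl|m_1(x)+\frac{r(x)m_2(x)}{2}\Bigr|\le\frac{C}{(1+x)^{1+\delta}}.
\end{equation}
Further, $\xi(x)\ge-x$, so
$|\xi(x)|^{\rho+\delta}\le((1+A)x)^{\rho-2}|\xi(x)|^{2+\delta}$ on the event
$\xi(x)\le Ax$. Therefore \eqref{cond.mom} and \eqref{cond.big} yield
\begin{equation}\label{high}
\E|\xi(x)|^{\rho+\delta}\le C(1+x)^{\rho-2}.
\end{equation}

Put $\varepsilon:=\delta/3$ and $\gamma:=\rho-2-\varepsilon$.
For a three times differentiable function $f$ on $\Rp$, define
$$
Df(x):=\frac{m_2(x)}{2}\bigl(f''(x)-r(x)f'(x)\bigr),\qquad
\|f\|:=\max_{0\le k\le3}\ \sup_{x\ge0}
\frac{|f^{(k)}(x)|}{(1+x)^{\rho+\varepsilon-k}}.
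$$

\begin{lemma}\label{l:taylor}
There is a constant $C$ such that, for all $f$ with $\|f\|<\infty$ and all $x$,
$$
|Lf(x)-Df(x)|\le C\|f\|(1+x)^{\gamma-\varepsilon}.
$$
\end{lemma}

\begin{proof}
Let $\|f\|\le1$. Write $\xi=\xi(x)$, $\eta:=|\xi|/(1+x)$ and
$$
\Delta:=f(x+\xi)-f(x)-f'(x)\xi-f''(x)\xi^2/2.
$$
If $\eta\le1/2$, then Taylor's formula gives
$$
|\Delta|\le C(1+x)^{\rho+\varepsilon}\eta^3
\le C(1+x)^{\rho+\varepsilon}\eta^{2+\delta}.
$$
If $\eta>1/2$, then we bound the four terms separately:
$$
|\Delta|\le(1+x)^{\rho+\varepsilon}
\bigl((1+\eta)^{\rho+\varepsilon}+1+\eta+\eta^2\bigr)
\le C(1+x)^{\rho+\varepsilon}\eta^{\rho+\delta}.
$$
By \eqref{cond.mom} and \eqref{high}, both $\E\eta^{2+\delta}$ and
$\E\eta^{\rho+\delta}$ are at most $C(1+x)^{-2-\delta}$.
Together with \eqref{global}, this shows that each term on the right of
$$
Lf(x)-Df(x)=\E\Delta+f'(x)\bigl(m_1(x)+r(x)m_2(x)/2\bigr)
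$$
is bounded in absolute value by
$C(1+x)^{\rho+\varepsilon-2-\delta}=C(1+x)^{\gamma-\varepsilon}$.
\end{proof}

\mysection{Construction of test function with positive mean drift}
\label{sec:V}

Set
$$
G(x):=(1+x)^{\rho-\varepsilon},\qquad V:=U-G.
$$
We have $U'=e^R$, $U''=re^R$ and $U'''=(r'+r^2)e^R$. Hence, by \eqref{rv} and
\eqref{global}, the norms $\|U\|$, $\|G\|$ and $\|V\|$ are finite,
$V'(x)\sim e^{R(x)}$ and $V(x)\to\infty$. Moreover, $DU=0$, so that
$$
DV(x)=-DG(x)=\frac{m_2(x)}{2}(\rho-\varepsilon)
\bigl((1+x)r(x)-(\rho-1)+\varepsilon\bigr)(1+x)^\gamma.
$$
The coefficient of $(1+x)^\gamma$ is bounded and tends to
$c_0:=b(\rho-\varepsilon)\varepsilon/2>0$. By Lemma~\ref{l:taylor},
\begin{gather}
|DV(x)|+|LV(x)|+|LG(x)|\le C(1+x)^\gamma\quad\mbox{for all }x,
\label{drift.bound}\\
LV(x)\sim c_0x^\gamma,\quad LG(x)\sim-c_0x^\gamma\quad\mbox{as }x\to\infty.
\label{drift.sign}
\end{gather}

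\begin{lemma}\label{l:kappa}
We have
$$
\int(1+x)^\gamma\pi(dx)<\infty\quad\mbox{and}\quad
\kappa:=\int LV\,d\pi\in(0,\infty).
$$
\end{lemma}

\begin{proof}
Let $F$ be either $G$ or $V$, and let $N>0$. Since $F$ is continuous and tends
to infinity, the function $\min(F,N)$ and the set $\{F\le N\}$ are bounded.
The drift of $\min(F,N)$ is at most $LF$ on this set and at most $0$ outside it.
So \eqref{equil} implies
\begin{equation}\label{trunc}
\int_{\{F\le N\}}LF\,d\pi\ge0.
\end{equation}

First take $F=G$. By \eqref{drift.bound} and \eqref{drift.sign},
$LG(x)\le C-c_0(1+x)^\gamma/2$ for all $x$. Then \eqref{trunc} gives
$\int_{\{G\le N\}}(1+x)^\gamma\pi(dx)\le2C/c_0$, and the first assertion
follows on letting $N\to\infty$. In particular, $LV$ is $\pi$-integrable.

Now take $F=V$. By \eqref{drift.sign} we can choose $N$ so large that $LV>0$ on
$\{V>N\}$. This set contains a half-line and so has positive $\pi$-measure.
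By \eqref{trunc},
\[
\kappa\ge\int_{\{V>N\}}LV\,d\pi>0.\qedhere
\]
\end{proof}

\mysection{Proof of Theorem \ref{thm:tail}}
\label{sec:proof}

Put $T(t):=te^{-R(t)}$. We first obtain the asymptotics in a smoothed form.

\begin{lemma}\label{l:smooth}
For every smooth function $\psi\ge0$ with compact support in $(0,\infty)$,
$$
\frac{1}{T(t)}\int\psi(x/t)\pi(dx)\to
\frac{2\kappa}{b}\int_0^\infty\psi(v)v^{1-\rho}dv\quad\mbox{as }t\to\infty.
$$
\end{lemma}

\begin{proof}
The function $\varphi(u):=\int_u^\infty\psi(v)v^{1-\rho}dv$ is non-increasing,
constant near $0$, and vanishes beyond some $M<\infty$. For $t\ge1$, consider
the bounded function
$$
f_t(x):=\int_0^xV'(y)\varphi(y/t)dy.
$$
For $j\le2$, the $j$th derivative of $x\mapsto\varphi(x/t)$ is bounded by
$Ct^{-j}$ and vanishes for $x>Mt$, so it is bounded by $C(1+x)^{-j}$ uniformly
in $t$. Since $\|V\|<\infty$, the product rule gives $\sup_{t\ge1}\|f_t\|<\infty$.
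Also,
$$
Df_t(x)=\varphi(x/t)DV(x)-h_t(x),\quad\mbox{where }\
h_t(x):=-\frac{m_2(x)}{2t}V'(x)\varphi'(x/t).
$$
Hence, by Lemma~\ref{l:taylor} and \eqref{drift.bound},
\begin{equation}\label{dominate}
|Lf_t(x)+h_t(x)|\le|Lf_t(x)-Df_t(x)|+\varphi(0)|DV(x)|\le C(1+x)^\gamma,
\end{equation}
with $C$ independent of $t$. The right side is $\pi$-integrable by
Lemma~\ref{l:kappa}.

Fix $x$ and let $t\to\infty$. Eventually $h_t(x)=0$. The functions $f_t$
converge pointwise to $\varphi(0)(V-V(0))$, and
$|f_t(x+\xi(x))|\le C(1+x+\xi(x))^{\rho+\varepsilon}$, which has finite mean by
\eqref{high}. Thus $Lf_t(x)\to\varphi(0)LV(x)$. Now the identity \eqref{equil}
for $f_t$ and dominated convergence yield
$$
\int h_t\,d\pi=\int(Lf_t+h_t)\,d\pi\to\varphi(0)\kappa.
$$
It remains to note that, by $m_2(x)\to b$, $V'(x)\sim e^{R(x)}$ and \eqref{rv},
$$
h_t(x)=\frac{m_2(x)}{2t}\,\frac{V'(x)}{(x/t)^{\rho-1}}\,\psi(x/t)
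=\Bigl(\frac b2+o(1)\Bigr)\frac{\psi(x/t)}{T(t)}\quad\mbox{as }t\to\infty,
$$
where the $o(1)$ is uniform for $x/t$ in the support of $\psi$.
\end{proof}

This proof used only that $\|V\|<\infty$, $|DV(x)|\le C(1+x)^\gamma$ and
$V'\sim e^R$. The function $U$ has the same three properties, so the same limit
is obtained with $\int LU\,d\pi$ in place of $\kappa$. Consequently
$\int LU\,d\pi=\kappa$, and the constant in Theorem~\ref{thm:tail} is
$$
c=\frac{2\kappa}{b(\rho-2)}\in(0,\infty).
$$

Approximating the indicator of $(1,2]$ from above and from below by functions
$\psi$, we deduce from Lemma~\ref{l:smooth} that
$$
\frac{\pi(t,2t]}{T(t)}\to\frac{2\kappa}{b}\int_1^2v^{1-\rho}dv=c(1-2^{2-\rho}).
$$
By \eqref{rv}, $T(2t)/T(t)\to2^{2-\rho}<1$, and therefore
$$
\pi(t,2t]\sim c\bigl(T(t)-T(2t)\bigr)\quad\mbox{as }t\to\infty.
$$
Sum this over $t=x,2x,4x,\ldots$ For large $x$ all the terms are positive,
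and the right side telescopes. Since $T(t)\to0$, we obtain
$\pi(x,\infty)\sim cT(x)$, which proves Theorem~\ref{thm:tail}.\qed

\begin{remark}
Suppose that the supremum in \eqref{cond.big} is only known to be finite over
$x>a$, as happens if \eqref{cond.old} is read as a condition at infinity alone.
Then the conclusion of Theorem~\ref{thm:tail} holds if and only if
$$
J:=\int_{[0,a]}\E U(x+\xi(x))\,\pi(dx)<\infty.
$$
Indeed, all the pointwise estimates above remain valid for $x>a$. The functions
$G$, $U$, $|V|$ and $|f_t|$ are at most $C(1+U)$, uniformly in $t$, so on $[0,a]$
the drifts of our test functions are dominated by $C(1+\E U(x+\xi(x)))$.
If $J<\infty$, this majorant is $\pi$-integrable and replaces the constant bound
on $[0,a]$ in the proofs of Lemmas~\ref{l:kappa} and~\ref{l:smooth}.

Conversely, let $\pi(x,\infty)=O(T(x))$, and build $f_t$ and $h_t$ from $U$ and
some $\psi\not\equiv0$. Then $(1+x)^\gamma$ is $\pi$-integrable and
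$\int h_t\,d\pi$ stays bounded as $t\to\infty$. By \eqref{equil} and by
\eqref{dominate} for $x>a$, so does $\int_{[0,a]}Lf_t\,d\pi$.
As $0\le f_t\uparrow\varphi(0)U$, monotone convergence gives $J<\infty$.
\end{remark}

\end{document}
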